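\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dhh}{d_{\mathrm{Hell}}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A Trichotomy for Gaussian Process Approximations of Bayesian Posterior Distributions in Infinite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast a posterior distribution on function space is approximated when the forward map is replaced by a Gaussian process emulator. The forward map is holomorphic, the prior is a uniform series of regularity $\alpha>0$, and the emulator interpolates the model at $N$ independent prior samples with a fixed isotropic kernel. Two sharp thresholds separate three classes of kernels, with worst-case Hellinger error $N^{-r+o(1)}$ for three different exponents $r$. Every Mat\'ern kernel gives $r=\alpha/(2\alpha+1)$. The Gaussian kernel gives $r=0$. The kernels between the thresholds give $r=\alpha$, and no algorithm based on $N$ model runs has a larger exponent. One explicit kernel is optimal for all $\alpha$ at once. With a nugget and a reweighted design, it attains the exponent $\alpha$ for every prior supported on a bounded set of regularity $\alpha$, uniformly in the number of parameters.
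\end{abstract}

\section{Introduction}
Many inverse problems ask for a function, such as the permeability of a rock, from finitely many noisy measurements. In the Bayesian formulation \cite{stuart10} the answer is a posterior distribution on a function space, and sampling from it calls for a very large number of solves of the forward model. A standard remedy \cite{sacks,koh} is to run the model at $N$ design points and replace it by a Gaussian process emulator conditioned on those runs.

Stuart and Teckentrup \cite{st18} bounded the resulting Hellinger error in the posterior by the error in the emulator. For $K$ parameters and a Mat\'ern kernel of smoothness $\nu$ they obtained the rates $h^{\nu+K/2}$ and $h^\nu$ in the fill distance $h$. Filling the parameter domain takes a number of runs exponential in $K$, and they left the scaling to high dimensions as an open problem. Their analysis has since been extended to general random surrogates \cite{lst18}, estimated hyper-parameters \cite{t20} and posterior-weighted errors \cite{hstz}. The dependence on $K$ can be weakened or removed if the target lies in the native space of a Gaussian kernel \cite{fhw}, or if product kernels and structured designs are matched to its anisotropy \cite{kkkns,alt,at26}. Plain isotropic kernels also perform well on function-valued inputs \cite{bdho}, although the convergence theorem given there lets $N\to\infty$ before the input resolution. For polynomial surrogates of holomorphic maps, dimension-independent rates are well understood \cite{cds,adm}.

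This work asks which isotropic kernels overcome the dimension, and at what rate. Such a kernel is a mixture of Gaussian kernels $\exp(-t\|u-u'\|^2/2)$ over $t$. Write $e^{-V(t)}$ for the weight it gives to $[t,2t]$. Let the coordinates of the prior be independent and uniform, the $i$th having size $i^{-\alpha-1/2}$. For exact interpolation on independent prior samples, our main result, Theorem \ref{thm:tri}, identifies the worst-case Hellinger error over holomorphic forward maps.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}\hline
Kernel & Behaviour as $t\to\infty$ & Example & Error\\ \hline
rough & $V(t)\ll t^{1/(2\alpha+1)}$ & Mat\'ern, any $\nu$ & $N^{-\alpha/(2\alpha+1)+o(1)}$\\
intermediate & $t^{1/(2\alpha+1)}\ll V(t)\ll t$ & equation \eqref{eq:kstar} & $N^{-\alpha+o(1)}$\\
smooth & $V(t)\gg t$ & Gaussian & $N^{-o(1)}$\\ \hline
\end{tabular}
\end{center}
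The middle exponent is optimal among all adaptive and randomised algorithms. It is attained without regularisation, without experimental design, and without knowledge of $\alpha$ or of the coordinates.

The two most popular kernels miss this exponent for opposite reasons. The fine scales of a Mat\'ern kernel act on the design like observation noise, so the emulator converges as if the runs were noisy. The Gaussian kernel needs a very large native space norm to represent a pole, and in infinite dimensions the kernel matrix is too well conditioned for the interpolant to acquire such a norm. Neither defect is cured by a nugget.

The upper bounds hold for all three posterior approximations of \cite{st18}, with the output covariance estimated by maximum likelihood. Theorem \ref{thm:general} extends them to arbitrary priors of bounded regularity, uniformly in the number of parameters. As in \cite{st18}, the prior has compact support throughout.

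Several ingredients come from elsewhere. Separating finitely many leading variables from a small tail follows Cohen and DeVore \cite{cd16}. Li and Zhang \cite{lz26} used expansions in dyadic blocks to show that holomorphic maps nearly preserve Kolmogorov widths. Approximating analytic functions by rescaled Gaussian kernels goes back to \cite{vv09}, and the reweighted design to \cite{bach,cm17}. Implicit regularisation of high-dimensional kernel interpolants was identified in \cite{lr20}; see \cite{rwl} for kernel regression with power-law data. The hard examples are random multilinear forms in the manner of \cite{kahane}. Holomorphic operators observed with noise are treated in \cite{rz26,hwz26}, and kernel methods for analytic operators are the subject of the recent preprint \cite{ahrs}. We have not compared Proposition \ref{prop:approx} with the estimates in that preprint, and claim no priority for the principle that holomorphic maps are well approximated from native spaces. To our knowledge the three exponents, the thresholds between them, and the optimality of an untuned interpolant are new.

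Section \ref{sec:inv} describes the inverse problem. Section \ref{sec:gp} analyses the emulator, and section \ref{sec:post} proves the upper and lower bounds for the posterior. Section \ref{sec:ex} treats an elliptic equation, and section \ref{sec:conc} lists what remains open.

\section{Bayesian Inverse Problems}\label{sec:inv}
Let $H$ be a separable real Hilbert space, identified with $\ell^2$ through an orthonormal basis. The emulators use only distances in $H$ and never see this basis. We write $\|\cdot\|$ for the norm of $H$ and for Euclidean norms. Fix $\alpha>0$ and set
\[
\theta=\frac1{2\alpha+1},\qquad b_i=i^{-\alpha-1/2},\qquad Q=\{u\in H:\ |u_i|\le b_i\text{ for all }i\ge1\}.
\]
The prior $\mu_0$ is a probability measure on a closed set $X\subseteq Q$, and $\|\cdot\|_{\mu_0}$, $\langle\cdot,\cdot\rangle_{\mu_0}$ refer to $L^2(\mu_0)$. A prior with $K$ parameters is one with $u_i=0$ for $i>K$. The \emph{uniform prior} $\mu_\alpha$ is the law of $(b_i\xi_i)_{i\ge1}$ with $\xi_i$ independent and uniform on $[-1,1]$; for this prior $X=Q$.

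Given a map $\G:X\to\R^J$ and data $y=\G(u)+\eta$ with $\eta\sim\mathcal N(0,\sigma^2I)$, the posterior is \cite{stuart10}
\begin{equation}\label{eq:post}
\frac{\dd\mu^y}{\dd\mu_0}(u)=\frac1Z\exp\Big(-\frac{\|y-\G(u)\|^2}{2\sigma^2}\Big),
\end{equation}
where $Z=Z(y)$ normalises the density.

For $l\ge0$ let $z_{(l)}$ be the block of coordinates of a sequence $z$ with indices $2^l\le i<2^{l+1}$. Let $E$ be the Banach space of complex sequences with finite norm
\[
\|z\|_E=\sum_{l\ge0}2^{l/2}\max_{2^l\le i<2^{l+1}}|z_i|.
\]
Then $\|z\|\le\|z\|_E$, and $\|u_{(l)}\|_E\le2^{-l\alpha}$ for $u\in Q$. Fix $0<\rho\le1$ and $B>0$.

\begin{assumption}\label{ass:hol}
The map $\G$ extends to a holomorphic map from $\{z\in E:\operatorname{dist}_E(z,X)<\rho\}$ to $\CC^J$, with $\|\G(z)\|\le B$. We write $\G\in\A$.
\end{assumption}

Holomorphy with respect to the norm of $H$ is sufficient, and in a wavelet basis so is holomorphy with respect to $L^\infty$ (section \ref{sec:ex}). Constants $C,c>0$ may depend on $\alpha,\rho,B$, the kernel and fixed auxiliary exponents. They never depend on $N$, $J$, $X$, $\mu_0$ or $\G$.

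\section{Gaussian Process Regression}\label{sec:gp}
By Schoenberg's theorem \cite{schoenberg}, the continuous isotropic correlation functions on $H$ that vanish at infinity are the mixtures
\begin{equation}\label{eq:mix}
k(u,u')=\int_0^\infty k^t(u,u')\,\omega(\dd t),\qquad k^t(u,u')=e^{-t\|u-u'\|^2/2},
\end{equation}
where $\omega$ is a probability measure on $(0,\infty)$.

\begin{definition}
Let $V(t)=-\log\omega([t,2t])\in[0,\infty]$, and consider $t\to\infty$. The kernel is \emph{rough} if $V(t)/t^\theta\to0$. It is \emph{intermediate} if $V(t)/t^\theta\to\infty$ and $V(t)/t\to0$. It is \emph{smooth} if $V(t)/t\to\infty$.
\end{definition}

The classes do not depend on the correlation length. Replacing $Q$ by a multiple of $Q$ therefore changes only constants. For the Mat\'ern kernel with smoothness $\nu$ and correlation length $\lambda$, the measure $\omega$ is the law of $\nu/(\lambda^2S)$ with $S\sim\mathrm{Gamma}(\nu,1)$. Thus $V(t)=\nu\log t+O(1)$ and the kernel is rough. A Gaussian kernel is smooth. The normalised kernel
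\begin{equation}\label{eq:kstar}
k_*(u,u')=c\sum_{j\ge1}\exp\big(-2^j/j-2^{j-1}\|u-u'\|^2\big)
\end{equation}
has $V(t)\asymp t/\log t$, so it is intermediate for every $\alpha$.

Let $U=\{u^n\}_{n=1}^N\subseteq X$ be the design, $K(U,U)$ its kernel matrix, and $\G(U)\in\R^{N\times J}$ the model output. For a nugget $s\ge0$ put $K_s=K(U,U)+sI$ and
\begin{gather*}
m_N(u)=\G(U)^TK_s^{-1}k(u,U),\qquad k_N(u,u')=k(u,u')-k(u,U)^TK_s^{-1}k(u',U),\\
\Sigma_N=\tfrac1N\,\G(U)^TK_s^{-1}\G(U).
\end{gather*}
The case $s=0$ is exact interpolation, as in \cite{st18}. The predictive process $\G_N$ is a jointly measurable Gaussian process with mean $m_N$ and covariance $k_N\Sigma_N$. Here $\Sigma_N$ is the maximum likelihood estimate of the output covariance in the separable model of \cite{conti}. Only its trace matters below, so one may equally keep its diagonal and emulate the outputs independently. Writing $\EE_N$ for expectation over $\G_N$ given $U$, we measure the error by
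\begin{equation}\label{eq:eN}
e_N^2=\int\EE_N\|\G(u)-\G_N(u)\|^2\mu_0(\dd u)=\|\G-m_N\|_{\mu_0}^2+\tr\Sigma_N\int k_N(u,u)\,\mu_0(\dd u).
\end{equation}

\subsection{Native spaces of isotropic kernels}
Let $H_k$ be the native space of $k$ on $Q$, with norm $\|\cdot\|_k$, and let $\|\cdot\|_{(t)}$ be the native space norm of $k^t$. For vector-valued functions the squared norms of the components are added. We write $k\preceq k'$ if $k'-k$ is positive semi-definite. We use four standard facts \cite{aronszajn,wendland}.
\begin{itemize}
\item[(N1)] If $k\preceq k'$, then $\|h\|_{k'}\le\|h\|_k$. Restriction to a subset does not increase the norm. A product of kernels in separate variables has the tensor product as native space. If $k(u,u)=1$, then $\|h(u)\|\le\|h\|_k$.
\item[(N2)] On $\R^n$ we have $\|f\|_{(t)}^2=c_nt^{n/2}\int\|\hat f(\zeta)\|^2e^{\|\zeta\|^2/2t}\dd\zeta$.
\item[(N3)] Let $P(w)=\sum_\gamma c_\gamma w^\gamma$ be a polynomial in finitely many coordinates, with coefficients in a Hilbert space. Let $W_i$ be independent standard complex Gaussians. Expanding $e^{t\langle w,w'\rangle}$ gives
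\[
\big\|e^{-t\|w\|^2/2}P(w)\big\|_{(t)}^2=\sum_\gamma\|c_\gamma\|^2\,\gamma!\,t^{-|\gamma|}=\EE\|P(W/\sqrt t)\|^2.
\]
\item[(N4)] Suppose $g_t(u)$ is continuous in $t\in[T,2T]$ and $\|g_t\|_{(t)}\le R$. Then the $\omega$-average $g$ of $g_t$ over $[T,2T]$ satisfies $\|g\|_k\le Re^{V(T)/2}$.
\end{itemize}
For (N4), recall that a scalar function has $\|g\|_k\le R$ exactly when $|\sum c_ng(u^n)|^2\le R^2\sum c_nc_mk(u^n,u^m)$ for all finite families. Then apply the Cauchy--Schwarz inequality in $t$ to each component.

\subsection{Approximation of holomorphic maps}
We do not assume that $\G$ lies in $H_k$. The next result takes the place of that assumption.

\begin{proposition}\label{prop:approx}
Suppose $V(t)/t\to0$, and let $0<\kappa<1-\theta$. For all $\G\in\A$ and $0<\delta\le1$ there is $g\in H_k^J$ with
\[
\sup_{u\in X}\|\G(u)-g(u)\|+\delta\|g\|_k\le C\delta^\kappa.
\]
\end{proposition}
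\begin{proof}
Since the range of $\kappa$ is open, it suffices to prove the bound $\delta^{\kappa-C\varepsilon}$ for small $\varepsilon>0$ and $\delta\le\delta_0(\varepsilon)$, with $C$ independent of $\varepsilon$. For larger $\delta$ one takes $g=0$. Put $m=\lceil\log(1/\delta)\rceil$ and $T=m/\varepsilon$, and let $t\in[T,2T]$. Define
\[
\rho_l=\frac{\rho}{8(l+1)^2},\qquad a_l=\frac{2^{-l\alpha}}{\rho_l},\qquad d_l=\frac{(6l2^l)^{1/2}}{\rho_l},
\]
so that $\sum_l\rho_l<\rho/4$. The condition on $\kappa$ means that $\alpha(1-\kappa)>\kappa/2$. Hence $a_l^{1-\kappa}d_l^\kappa$ decays geometrically. Fix $l_0\ge1$ such that
\[
\sum_{l\ge l_0}2^{-l\alpha}<\rho/4,\qquad ea_l\le\tfrac12\quad\text{and}\quad a_l^{1-\kappa}d_l^\kappa\le\tfrac12\quad\text{for }l\ge l_0.
\]
Write $u=(x,w)$, where $x$ holds the first $n_0=2^{l_0}-1$ coordinates. Let $X_0\subseteq[-1,1]^{n_0}$ be the projection of $X$. Products over $l$ below run over $l\ge l_0$.

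\emph{Step 1: the leading variables.} There is $r=r(n_0,\rho)\in(0,1]$ such that $\G(x,z)$ is holomorphic and bounded by $B$ when $x\in\CC^{n_0}$ is within maximum-norm distance $2r$ of $X_0$ and $\|z\|_E<\rho/4$. Convolve the indicator of the real $r/2$-neighbourhood of $X_0$ with $m$ mollifiers of radius $r/2m$. This gives a function $\chi$ that equals $1$ on $X_0$, is supported within distance $r$ of $X_0$, and has $|\partial_i^n\chi|\le(Cm)^n$ for $n\le m$ (cf.\ \cite[section 1.4]{hormander}).

Let $f_z=\chi\,\G(\cdot,z)$. Cauchy's estimates and the Leibniz rule give $\|\partial_i^mf_z\|_{L^1}\le C(Cm)^m$. Hence $\|\hat f_z(\zeta)\|\le C(C_1m/\|\zeta\|)^m$. Let $\Gamma(z)$ be obtained from $f_z$ by removing the frequencies $\|\zeta\|>eC_1m$. For $m>n_0$, Fourier inversion and (N2) give
\begin{equation}\label{eq:head}
\sup_x\|f_z(x)-\Gamma(z)(x)\|\le Cm^{n_0}e^{-m},\qquad\|\Gamma(z)\|_{(t)}\le B_1:=CT^{n_0/4}e^{Cm^2/T}.
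\end{equation}
The map $z\mapsto f_z$ is holomorphic into $L^2$. So $\Gamma$ is holomorphic from the ball $\|z\|_E<\rho/4$ into the complexified native space of $k^t$ on $\R^{n_0}$.

\emph{Step 2: expansion in the remaining variables.} Let $p=(p_l)$ and $j=(j_l)$ range over finitely supported sequences of non-negative integers. Let $\Gamma_p$ be the part of the Taylor series of $\Gamma$ at $0$ that is homogeneous of degree $p_l$ in $z_{(l)}$ for each $l$. It is a polynomial in finitely many coordinates. Cauchy's formula for $(\zeta_l)\mapsto\Gamma(\sum\zeta_lz_{(l)})$, on the circles $|\zeta_l|=\rho_l/\|z_{(l)}\|_E$, gives
\begin{equation}\label{eq:cauchy}
\|\Gamma_p(z)\|_{(t)}\le B_1\prod_l\big(\|z_{(l)}\|_E/\rho_l\big)^{p_l}\qquad\text{for all }z.
\end{equation}
In particular $\Gamma(w)=\sum_p\Gamma_p(w)$ converges absolutely for $u\in Q$. The Poisson weights
\[
P_j(w)=e^{-t\|w\|^2/2}\prod_l\frac{(t\|w_{(l)}\|^2/2)^{j_l}}{j_l!}
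\]
sum to $1$. Therefore $\Gamma(w)(x)=\sum_{p,j}g_{p,j}(u)$, where $g_{p,j}(u)=\Gamma_p(w)(x)P_j(w)$. On $Q$ we have
\[
\|g_{p,j}(u)\|\le B_1S_{p,j},\qquad S_{p,j}=\prod_la_l^{p_l}\min\Big(1,\frac{(T4^{-l\alpha})^{j_l}}{j_l!}\Big).
\]
The terms with $|p|>T$ contribute at most $B_1e^{-T}\prod_l(1-ea_l)^{-1}\le CB_1e^{-T}$. Under the weights $P_j$, the total $|j|$ is Poisson with mean at most $T/16$. So the terms with $|j|>T$ also contribute at most $CB_1e^{-T}$.

\emph{Step 3: native space norms.} Let $|p|,|j|\le T$, and put $q_l(W)=(\sum_iW_i^2/2)^{j_l}/j_l!$. Here sums and maxima over $i$ refer to block $l$. By (N1), (N3), \eqref{eq:cauchy} and independence,
\[
\|g_{p,j}\|_{(t)}^2\le B_1^2\prod_l\Big(\frac{2^l}{T\rho_l^2}\Big)^{p_l}\EE\Big(\max_i|W_i|^{2p_l}\,|q_l(W)|^2\Big).
\]
Expanding $q_l$ in monomials gives
\[
\EE|q_l|^2=\sum_{|\gamma|=j_l}\frac{(2\gamma)!}{4^{j_l}\gamma!^2}\le c_l(j_l),\qquad c_l(n):=\min\big(2^{ln},(n+1)^{2^l}\big),
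\]
because each term is at most $1$. Since monomials are orthogonal and $q_l$ has degree $2j_l$, we also have $\EE(|W_i|^{2n}|q_l|^2)\le(2j_l+n)^n\EE|q_l|^2$. Let $\EE'$ be expectation with density $|q_l|^2/\EE|q_l|^2$. For $p_l\ge1$, Jensen's inequality gives
\[
\EE'\max_i|W_i|^{2p_l}\le\Big(\sum_i\EE'|W_i|^{2lp_l}\Big)^{1/l}\le2(2j_l+lp_l)^{p_l}\le(6lT)^{p_l}.
\]
Consequently $\|g_{p,j}\|_{(t)}\le B_1R_{p,j}$, where $R_{p,j}=\prod_ld_l^{p_l}c_l(j_l)^{1/2}\ge1$.

\emph{Step 4: selection of terms.} Let $g_t$ be the real part of the sum of those $g_{p,j}$ with $|p|,|j|\le T$ and $\delta R_{p,j}\le S_{p,j}$. This index set is finite and does not depend on $t$. Since $e^{-T}\le e^{-m}\le\delta$ and $\min(S,\delta R)\le\delta^\kappa S^{1-\kappa}R^\kappa$,
\begin{equation}\label{eq:select}
\sup_X\|\G-g_t\|+\delta\|g_t\|_{(t)}\le C(m^{n_0}+B_1)\delta+B_1\delta^\kappa\sum_{|p|,|j|\le T}S_{p,j}^{1-\kappa}R_{p,j}^\kappa.
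\end{equation}
The sum over $p$ is at most $\prod_l(1-a_l^{1-\kappa}d_l^\kappa)^{-1}\le C$. The sum over $j$ is at most $\prod_l\Theta_l$, where
\[
\Theta_l=\sum_{n\le T}\min\big(1,(T4^{-l\alpha})^n/n!\big)^{1-\kappa}c_l(n)^{\kappa/2}.
\]
Let $L=T^{1/(1+\alpha)}$. For $2^l\le L$ we use $\Theta_l\le(T+1)^{1+2^l}$. For $2^l>L$ we use $c_l(n)\le2^{ln}$ and $\kappa/2<\alpha(1-\kappa)$. With $v=T2^{-l\alpha}$ these give
\[
\Theta_l\le\sum_n(v^n/n!)^{1-\kappa}\le\exp\big(C(v+v^{1-\kappa})\big).
\]
The last inequality follows from a geometric series if $v\le1/2$, and from H\"older's inequality against the weights $2^{-n}$ otherwise. As $TL^{-\alpha}=L$, we obtain $\prod_l\Theta_l\le\exp(CL\log T)=e^{o(T)}$.

The right side of \eqref{eq:select} is thus at most $\delta^\kappa\exp(Cm^2/T+o(T))$. Averaging over $t$ by (N4) costs a further factor $e^{V(T)/2}=e^{o(T)}$. Since $T=m/\varepsilon$, the total is $\delta^\kappa\exp(C\varepsilon m+o(m))$, as required.
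\end{proof}

\subsection{Random design points}\label{ssec:design}
Let $k_u=k(\cdot,u)$ and $\mathcal C=\int k_u\otimes k_u\,\mu_0(\dd u)$, an operator on $H_k$. For $\tau>0$ define
\[
\Psi_\tau(u)=\sup_{h\ne0}\frac{h(u)^2}{\|h\|_{\mu_0}^2+\tau\|h\|_k^2}=\langle k_u,(\mathcal C+\tau)^{-1}k_u\rangle_k,\qquad D(\tau)=\int\Psi_\tau\,\dd\mu_0=\tr\mathcal C(\mathcal C+\tau)^{-1}.
\]
For every kernel, $\Psi_\tau\le1/\tau$. Above the first threshold much more is true.

\begin{lemma}\label{lem:psi}
Suppose $V(t)/t^\theta\to\infty$, and let $\theta<\theta'<1$. Then $D(\tau)\le C\tau^{-\theta'}$ for every prior on $Q$. For the uniform prior, $\sup_Q\Psi_\tau\le C\tau^{-\theta'}$.
\end{lemma}
\begin{proof}
We dominate $k$ by a kernel that is diagonal in the Legendre basis. Let $L_n$ be the Legendre polynomials, orthonormal for the uniform probability measure on $[-1,1]$, so that $\|L_n\|_\infty^2=2n+1$. Let $Y$ be the centred Gaussian process with covariance $\phi_\beta(\xi,\xi')=e^{-\beta(\xi-\xi')^2/2}$. Denote its Legendre coefficients by $Y_n$ and their variances by $v_n(\beta)$.

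The $n$th derivative of $Y$ has variance $(2n-1)!!\,\beta^n\le n!(2\beta)^n$, and $L_n$ is orthogonal to the Taylor polynomial of degree $n-1$. Hence
\begin{equation}\label{eq:vn}
v_n(\beta)\le\min\big(1,(2\beta)^n/n!\big),\qquad v_0(\beta)\le(\pi/2\beta)^{1/2},
\end{equation}
the second bound following by direct integration. By symmetry, the even coefficients are uncorrelated with the odd ones. Suppose positive numbers $\varrho_n$ have sum at most $1$ over each parity. The Cauchy--Schwarz inequality then gives $\phi_\beta\preceq\sum_n(v_n/\varrho_n)L_n\otimes L_n$.

For $\beta\le1/2$, take $\varrho_0=1-\beta$, $\varrho_n=\beta2^{-n}$ for even $n\ge2$, and $\varrho_n=2^{-n}$ for odd $n$. For $\beta>1/2$, take $\varrho_n=(n+2)^{-2}$. We obtain $\phi_{\beta'}\preceq\sum_n\lambda_n(\beta)L_n\otimes L_n$ for all $\beta'\le\beta$, where
\begin{align*}
&\lambda_0=1+2\beta,\quad\lambda_n=\beta4^n/n!\quad(n\ge1)&&\text{if }\beta\le1/2,\\
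&\lambda_n=(n+2)^2\min\big(1,(2\beta)^n/n!\big)&&\text{if }\beta>1/2.
\end{align*}
The sum $\sum_n(2n+1)\lambda_n(\beta)^{\theta'}$ is at most $1+C\beta^{\theta'}$ in the first case and $C\beta^4$ in the second.

On $Q$ we have $k^t=\prod_i\phi_{tb_i^2}$ in the variables $\xi_i=u_i/b_i$. For finitely supported $\gamma$, put $L_\gamma=\prod_iL_{\gamma_i}(\xi_i)$ and $\lambda_\gamma(T)=\prod_i\lambda_{\gamma_i}(Tb_i^2)$. By the Schur product theorem, $k^t\preceq\sum_\gamma\lambda_\gamma(T)L_\gamma\otimes L_\gamma$ for $t\le T$. Since $Tb_i^2=(T^\theta/i)^{1/\theta}$ and $\theta'>\theta$, we have for $T\ge1$
\[
\log\sum_\gamma\lambda_\gamma(T)^{\theta'}\|L_\gamma\|_\infty^2\le\sum_{i<(2T)^\theta}\log\big(C(T^\theta/i)^{4/\theta}\big)+C\sum_{i\ge(2T)^\theta}(T^\theta/i)^{\theta'/\theta}\le CT^\theta.
\]
Let $\omega_0=\omega((0,1])$, $\omega_j=\omega((2^{j-1},2^j])$ and $\bar\lambda_\gamma=\sum_j\omega_j\lambda_\gamma(2^j)$. Then $k\preceq\sum_\gamma\bar\lambda_\gamma L_\gamma\otimes L_\gamma$, and the hypothesis on $V$ gives
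\begin{equation}\label{eq:summable}
\sum_\gamma\bar\lambda_\gamma^{\theta'}\|L_\gamma\|_\infty^2\le\sum_j\omega_j^{\theta'}\exp(C2^{j\theta})<\infty.
\end{equation}
By (N1), each $h\in H_k$ has a uniformly convergent expansion $h=\sum h_\gamma L_\gamma$ with $\sum h_\gamma^2/\bar\lambda_\gamma\le\|h\|_k^2$.

For the uniform prior, $\|h\|_{\mu_0}^2=\sum h_\gamma^2$. The Cauchy--Schwarz inequality and \eqref{eq:summable} give
\[
\Psi_\tau(u)\le\sum_\gamma\frac{\bar\lambda_\gamma}{\bar\lambda_\gamma+\tau}L_\gamma(u)^2\le C\tau^{-\theta'}.
\]
For a general prior, let $\Pi$ project onto the subspace of $H_k$ on which $h_\gamma=0$ whenever $\bar\lambda_\gamma>\tau$. By \eqref{eq:summable} this subspace has codimension at most $C\tau^{-\theta'}$, and $\|\Pi k_u\|_k^2\le\sum_{\bar\lambda_\gamma\le\tau}\bar\lambda_\gamma\|L_\gamma\|_\infty^2\le C\tau^{1-\theta'}$. The operator $\mathcal C(\mathcal C+\tau)^{-1}$ is bounded above by both $I$ and $\mathcal C/\tau$. Hence $D(\tau)\le C\tau^{-\theta'}+\tau^{-1}\tr(\Pi\mathcal C\Pi)\le C\tau^{-\theta'}$.
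\end{proof}

We recall the Bernstein inequality with intrinsic dimension \cite[Theorem 7.7.1]{tropp}, \cite{minsker}. The form below follows from the matrix version by enlarging the variance by a rank-one term and taking limits over finite-dimensional compressions.

\begin{proposition}\label{prop:bernstein}
Let $Y_1,\dots,Y_N$ be independent, centred, self-adjoint trace class operators with $\|Y_n\|\le L$. Suppose $\mathcal W=\sum\EE Y_n^2$ has norm at most $v$. For $r\ge\sqrt v+L/3$,
\[
\PP\Big(\lambda_{\max}\big(\textstyle\sum Y_n\big)>r\Big)\le4\big(1+\tr\mathcal W/v\big)\exp\big(-r^2/(2v+2Lr/3)\big).
\]
\end{proposition}

Put $\|h\|_U^2=\frac1N\sum_n\|h(u^n)\|^2$ and $\hat{\mathcal C}=\frac1N\sum_nk_{u^n}\otimes k_{u^n}$.

\begin{lemma}\label{lem:sampling}
Let the $u^n$ be independent with density $q\ge1/2$ relative to $\mu_0$, and suppose $\Psi_\tau/q\le N/\log^2N$. For every $A>0$, with probability at least $1-CN^{-A}$ we have $\mathcal C+\tau\preceq4(\hat{\mathcal C}+\tau)$, that is,
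\begin{equation}\label{eq:S}
\|h\|_{\mu_0}^2+\tau\|h\|_k^2\le4\big(\|h\|_U^2+\tau\|h\|_k^2\big)\qquad\text{for all }h\in H_k.
\end{equation}
\end{lemma}
\begin{proof}
Let $M=N/\log^2N$, and note that $D(\tau)\le M$. The operators
\[
X_n=q(u^n)^{-1}(\mathcal C+\tau)^{-1/2}(k_{u^n}\otimes k_{u^n})(\mathcal C+\tau)^{-1/2}
\]
satisfy $0\preceq X_n\preceq M$, $\EE X_n\preceq I$ and $\tr\EE X_n\le M$. Apply Proposition \ref{prop:bernstein} to $Y_n=\EE X_n-X_n$, with $L=M$, $v=NM$ and $r=N/2$. For large $N$, outside an event of probability $8Me^{-N/10M}$, we get $\mathcal C\preceq2\hat{\mathcal C}+\frac12(\mathcal C+\tau)$. The claim follows.
\end{proof}

The next lemma is where the infinite dimension helps: the kernel matrix cannot be very singular.

\begin{lemma}\label{lem:eig}
Let the $u^n$ be independent samples from $\mu_\alpha$, and let $A>0$. Each of the following holds with probability at least $1-CN^{-A}$.
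\begin{itemize}
\item[i)] For every kernel \eqref{eq:mix}, $\lambda_{\min}(K(U,U))\ge cN^{-2\alpha}$.
\item[ii)] For a rough kernel, $\lambda_{\min}(K(U,U))\ge N^{-o(1)}$.
\end{itemize}
\end{lemma}
\begin{proof}
i) Write $k^t(u,u')=e^{-t\|u\|^2/2}e^{t\langle u,u'\rangle}e^{-t\|u'\|^2/2}$, and note that $e^{t\langle u,u'\rangle}\succeq t\langle u,u'\rangle$. Since $Q$ is bounded, integration in $t$ shows that $\lambda_{\min}(K(U,U))$ is at least a constant times the least eigenvalue of the Gram matrix $(\langle u^n,u^m\rangle)$. The Gram matrix dominates $b_M^2\,\Xi\Xi^T$, where $\Xi=(u^n_i/b_i)_{n\le N,\,i\le M}$ has independent uniform entries. For $M=C_0N$ with $C_0$ large, $\lambda_{\min}(\Xi\Xi^T)\ge M/12$ with probability at least $1-2e^{-N}$ \cite[Theorem 5.39]{vershynin}. Finally, $Mb_M^2=M^{-2\alpha}$.

ii) By \eqref{eq:vn}, $\EE k^T(u^1,u^2)=\prod_iv_0(Tb_i^2)\le C\exp(-cT^\theta)$, since every factor with $Tb_i^2\ge2\pi$ is at most $1/2$. Take $T=(C_A\log N)^{1/\theta}$ with $C_A$ large. By Markov's inequality, with probability at least $1-N^{-A}$ the off-diagonal entries of the matrix of $k^T$ sum to at most $1/2$. The matrix of $k^t$ then dominates $I/2$ for every $t\ge T$. Hence $K(U,U)\succeq\frac12e^{-V(T)}I$, and $V(T)=o(\log N)$.
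\end{proof}

\subsection{Error in the emulator}
\begin{lemma}\label{lem:emulator}
Suppose $V(t)/t\to0$, $0<\kappa<1-\theta$ and $\G\in\A$. Let $\tau\le1$ satisfy \eqref{eq:S} and $D(\tau)\le N$. If $0\le s\le N\tau$ and $K_s\succeq(N\tau/\Lambda)I$ for some $\Lambda\ge1$, then $e_N^2\le C\Lambda\tau^\kappa$.
\end{lemma}
\begin{proof}
Take $g$ from Proposition \ref{prop:approx} with $\delta=\sqrt\tau$, and let $R=N\tr\Sigma_N$. We have $\tr(g(U)^TK_s^{-1}g(U))\le\|g\|_k^2$. The triangle inequality therefore gives
\[
\sqrt{\tau R}\le\sqrt\tau\|g\|_k+\sqrt\Lambda\,\|\G-g\|_U\le C\sqrt{\Lambda\tau^\kappa}.
\]
With $\mathbf c=K_s^{-1}\G(U)$, we have $R=\|m_N\|_k^2+s\tr(\mathbf c^T\mathbf c)$ and $\G(U)-m_N(U)=s\mathbf c$. Thus $\|m_N\|_k^2\le R$ and $\|\G-m_N\|_U^2\le sR/N\le\tau R$. Applying \eqref{eq:S} to the components of $m_N-g$ yields $\|\G-m_N\|_{\mu_0}^2\le C\Lambda\tau^\kappa$.

The predictive variance increases with $s$, and at $s=N\tau$ it equals $\tau\langle k_u,(\hat{\mathcal C}+\tau)^{-1}k_u\rangle_k$. By \eqref{eq:S} this is at most $4\tau\Psi_\tau(u)$. The last term in \eqref{eq:eN} is therefore at most $4\tau RD(\tau)/N\le C\Lambda\tau^\kappa$.
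\end{proof}

\section{Approximation of the Bayesian posterior distribution}\label{sec:post}
We consider the three approximations of \cite{st18}. Replacing $\G$ in \eqref{eq:post} by $m_N$ gives $\mu^{y,N}_{\rm mean}$, and replacing it by $\G_N$ gives the random measure $\mu^{y,N}_{\rm sample}$. Taking the $\EE_N$-expectation of the likelihood of $\G_N$ before normalising gives $\mu^{y,N}_{\rm marginal}$. For measures with densities $f^2$ and $\tilde f^2$ relative to $\mu_0$, where $f,\tilde f\ge0$, the Hellinger distance is $2^{-1/2}\|f-\tilde f\|_{\mu_0}\le1$. Let $d_N(y)^2$ denote any one of
\[
\dhh(\mu^y,\mu^{y,N}_{\rm mean})^2,\qquad\dhh(\mu^y,\mu^{y,N}_{\rm marginal})^2,\qquad\EE_N\dhh(\mu^y,\mu^{y,N}_{\rm sample})^2.
\]
We write $\EE_U$ for expectation over the design, and $\EE_y$ for expectation over data generated from the prior and the noise.

\subsection{Upper bounds}
The following lemma needs no uniform convergence of the emulator.

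\begin{lemma}\label{lem:hell}
We have $d_N(y)^2\le e_N^2/(2\sigma^2Z)$ and $\EE_y\,d_N(y)^2\le e_N^2/(2\sigma^2)$.
\end{lemma}
\begin{proof}
Let $\ell_y(v)=\exp(-\|y-v\|^2/4\sigma^2)$ and $f=\ell_y(\G)$, so that $\|f\|_{\mu_0}^2=Z$. The approximate densities are proportional to $\tilde f^2$, where $\tilde f$ is $\ell_y(m_N)$, $(\EE_N\ell_y(\G_N)^2)^{1/2}$ or $\ell_y(\G_N)$. In any normed space, $\big\|f/\|f\|-\tilde f/\|\tilde f\|\big\|\le2\|f-\tilde f\|/\|f\|$. Using also the triangle inequality in $L^2$ for the marginal case, we get
\[
Z\,d_N(y)^2\le2\int\EE_N\big|\ell_y(\G)-\ell_y(\tilde\G)\big|^2\dd\mu_0,
\]
with $\tilde\G=m_N$ or $\tilde\G=\G_N$. The first claim holds because $\ell_y$ has Lipschitz constant at most $1/2\sigma$. For the second, $y$ has density $(2\pi\sigma^2)^{-J/2}Z(y)$, and
\[
(2\pi\sigma^2)^{-J/2}\int|\ell_y(v)-\ell_y(v')|^2\dd y=2\big(1-e^{-\|v-v'\|^2/8\sigma^2}\big)\le\frac{\|v-v'\|^2}{4\sigma^2}.\qedhere
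\]
\end{proof}

We say that an emulator \emph{converges with exponent $r$} if, for every $\varepsilon>0$ and all $\G\in\A$, $y$, $\sigma$ and $N\ge3$,
\begin{equation}\label{eq:rate}
\EE_U\,d_N(y)^2\le C\Big(1+\frac1{\sigma^2Z}\Big)N^{-2r+\varepsilon},\qquad\EE_U\EE_y\,d_N(y)^2\le C\Big(1+\frac1{\sigma^2}\Big)N^{-2r+\varepsilon}.
\end{equation}
Here $Z\ge\exp(-(\|y\|+B)^2/2\sigma^2)$. By Lemma \ref{lem:hell} and $d_N\le1$, it suffices to show that $e_N^2\le CN^{-2r+\varepsilon}$ for large $N$, outside an event of probability $CN^{-2r}$.

\begin{theorem}\label{thm:upper}
Let $\mu_0=\mu_\alpha$, let the design consist of independent prior samples, and let $s=0$. A rough kernel converges with exponent $\alpha/(2\alpha+1)$. An intermediate kernel converges with exponent $\alpha$.
\end{theorem}
\begin{proof}
For a rough kernel take $\tau=\log^2N/N$. Since $\Psi_\tau\le1/\tau$, Lemma \ref{lem:sampling} applies with $q=1$. By Lemma \ref{lem:eig} ii), Lemma \ref{lem:emulator} holds with $\Lambda=N^{o(1)}$. Thus $e_N^2\le N^{-\kappa+o(1)}$ for any $\kappa<1-\theta=2\alpha/(2\alpha+1)$.

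For an intermediate kernel take $\tau=(C\log^2N/N)^{1/\theta'}$, with $C$ from Lemma \ref{lem:psi}. Again Lemma \ref{lem:sampling} applies with $q=1$. By Lemma \ref{lem:eig} i), we may take $\Lambda=CN^{1/\theta}\tau$. Hence
\[
e_N^2\le N^{1/\theta-(1+\kappa)/\theta'+o(1)}.
\]
The exponent tends to $-(1-\theta)/\theta=-2\alpha$ as $\theta'\downarrow\theta$ and $\kappa\uparrow1-\theta$.
\end{proof}

A nugget removes the need for Lemma \ref{lem:eig}, and with it all structure of the prior.

\begin{theorem}\label{thm:general}
Let $\mu_0$ be any prior on a closed set $X\subseteq Q$.
\begin{itemize}
\item[i)] Suppose $V(t)/t\to0$, the design consists of independent prior samples, and $s>0$ is fixed. Then the emulator converges with exponent $\alpha/(2\alpha+1)$.
\item[ii)] Suppose the kernel is intermediate. Let $\tau$ be the least number in $[e^{-N},\infty)$ with $D(\tau)\le N/(2\log^2N)$. Draw the design independently from the density $q=\frac12(1+\Psi_\tau/D(\tau))$ relative to $\mu_0$, and set $s=N\tau$. Then the emulator converges with exponent $\alpha$.
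\end{itemize}
The constants in \eqref{eq:rate} do not depend on $\mu_0$, on the number of parameters, or on $J$.
\end{theorem}
\begin{proof}
For i), argue as for rough kernels above, with $\Lambda=s^{-1}\log^2N$. For ii), we have $\Psi_\tau/q\le2D(\tau)\le N/\log^2N$, so Lemma \ref{lem:sampling} applies. Lemma \ref{lem:psi} gives $\tau\le(C\log^2N/N)^{1/\theta'}$ for large $N$. Lemma \ref{lem:emulator} with $\Lambda=1$ gives $e_N^2\le N^{-\kappa/\theta'+o(1)}$, and $\kappa/\theta'$ can be taken arbitrarily close to $2\alpha$.
\end{proof}

The design and nugget in ii) depend only on the prior and the kernel. They require no model runs and, for the kernel \eqref{eq:kstar}, no knowledge of $\alpha$.

\subsection{Lower bounds}
Throughout this subsection $\mu_0=\mu_\alpha$. We fix $\sigma>0$ and $y\ne0$, and let constants depend on them. By considering maps $\G=F\,y/\|y\|$ with $F$ scalar, we may assume that $J=1$ and $y>0$. Let $\mu_F$ be the posterior with forward map $F$.

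\begin{lemma}\label{lem:test}
Let $\|F\|_{\mu_0},\|F'\|_{\mu_0}\le c$, and let $\Delta$ be bounded with $\int\Delta\,\dd\mu_0=0$. Then
\[
|\langle\Delta,F-F'\rangle_{\mu_0}|\le C\|\Delta\|_{\mu_0}\,\dhh(\mu_F,\mu_{F'})+C\|\Delta\|_\infty\big(\|F\|_{\mu_0}^2+\|F'\|_{\mu_0}^2\big).
\]
\end{lemma}
\begin{proof}
The function $\psi(v)=\exp((2yv-v^2)/2\sigma^2)$ is bounded, and $\psi(v)=1+yv/\sigma^2+O(v^2)$ uniformly on $\R$. The density of $\mu_F$ is $\psi(F)/\int\psi(F)\,\dd\mu_0$, and the denominator is $1+O(\|F\|_{\mu_0})$. So this density is bounded, and
\[
\int\Delta\,\dd\mu_F=\frac y{\sigma^2}\langle\Delta,F\rangle_{\mu_0}+O\big(\|\Delta\|_\infty\|F\|_{\mu_0}^2\big).
\]
The same holds for $F'$. For bounded densities, $|\int\Delta\,\dd\mu_F-\int\Delta\,\dd\mu_{F'}|\le C\|\Delta\|_{\mu_0}\dhh(\mu_F,\mu_{F'})$.
\end{proof}

Fix an integer $p\ge1$. For $n\ge2p$ put $M=n^p$, and for $a\in\R^M$ define
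\[
F_a(u)=c_p\,n^{-1/2}\sum a_{i_1\dots i_p}u_{i_1}\cdots u_{i_p},
\]
where $i_r$ runs over $rn<i_r\le(r+1)n$. Call $a$ \emph{admissible} if $\|a\|\le2\sqrt M$ and the multilinear form with coefficients $a$ has norm at most $C_p\sqrt n$ on Euclidean unit vectors. For $C_p$ large, a standard Gaussian $a$ is admissible with probability tending to $1$ as $n\to\infty$. This follows from a union bound over $1/2p$-nets of the $p$ unit spheres.

For admissible $a$ and complex $z$ we have $|F_a(z)|\le c_pC_p2^p\|z\|^p$, so $F_a\in\A$ if $c_p$ is small. Each of the $p$ groups of coordinates has norm at most $n^{-\alpha}$ on $Q$, and the monomials are centred and orthogonal. Hence, with $\epsilon=n^{-1/2}M^{-\alpha}$,
\begin{equation}\label{eq:Fa}
\sup_Q|F_a|\le CM^{-\alpha}\ \text{ for admissible }a,\qquad\|F_a\|_{\mu_0}\asymp\epsilon\,\|a\|/\sqrt M\ \text{ for all }a.
\end{equation}

\begin{theorem}\label{thm:minimax}
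Let $\varepsilon>0$ and let $N$ be sufficiently large. Every algorithm that evaluates $\G$ at $N$ points, chosen adaptively and possibly at random, and returns a probability measure $\hat\mu$, satisfies
\[
\sup_{\G\in\A}\EE\,\dhh(\mu^y,\hat\mu)\ge cN^{-\alpha-\varepsilon}.
\]
\end{theorem}
\begin{proof}
Take $p>1/2\varepsilon$ and $n=\lceil(2N)^{1/p}\rceil$. Run the algorithm on $F_a$, with $a$ standard Gaussian. Each evaluation is a linear functional of $a$. Let $\Pi$ project onto the span of the functionals used. Given the evaluations and the internal randomness, $(I-\Pi)a$ is standard Gaussian on a space of dimension at least $M/2$. Therefore $a'=\Pi a-(I-\Pi)a$ has the same joint law with $\hat\mu$ as $a$.

With probability at least $1/2$, both $a$ and $a'$ are admissible and $\|a-a'\|\ge\sqrt M$. On this event apply Lemma \ref{lem:test} with $\Delta=F_a-F_{a'}$. By \eqref{eq:Fa},
\[
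c\epsilon^2\le C\epsilon\,\dhh(\mu_{F_a},\mu_{F_{a'}})+CM^{-\alpha}\epsilon^2.
\]
So the two posteriors are at distance at least $c\epsilon$. By the triangle inequality and symmetry, the expectation of $\dhh(\mu_{F_a},\hat\mu)$ over the event that $a$ is admissible is at least $c\epsilon/4$. Finally, $\epsilon\asymp N^{-\alpha-1/2p}$.
\end{proof}

In the next two theorems the design consists of independent prior samples. The nugget $s\ge0$ is arbitrary and may depend on the runs.

\begin{theorem}\label{thm:rough}
For a rough kernel, $\varepsilon>0$ and all large $N$,
\[
\sup_{\G\in\A}\EE_U\,\dhh(\mu^y,\mu^{y,N}_{\rm mean})\ge cN^{-\alpha/(2\alpha+1)-\varepsilon}.
\]
\end{theorem}
\begin{proof}
Let $\varepsilon'>0$ and $n=\lceil N^{(\theta+\varepsilon')/p}\rceil$. Take $\G=F=F_a$ for an admissible $a$ with $\|a\|\ge\sqrt M/2$, so that $\|F\|_{\mu_0}\asymp\epsilon$. With probability at least $1/2$, we have $\|F\|_U\le2\|F\|_{\mu_0}$, the bound in Lemma \ref{lem:eig} ii), and \eqref{eq:S} with $\tau=\log^2N/N$. On this event
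\[
\|m_N\|_k^2\le F(U)^TK_s^{-1}F(U)\le N^{1+o(1)}\epsilon^2,\qquad\|m_N\|_U\le\|F\|_U.
\]
By \eqref{eq:S}, it follows that $\|m_N\|_{\mu_0}\le N^{o(1)}\epsilon$.

We next show that $m_N$ is almost orthogonal to $F$. Write $F=\sum_Sf_S\prod_{i\in S}\xi_i$, where each set $S$ consists of $p$ indices larger than $n$. By parity, distinct monomials are orthogonal for the bilinear form of $k^t$. Therefore
\[
\iint k^t(u,u')F(u)F(u')\,\mu_0(\dd u)\mu_0(\dd u')=\sum_Sf_S^2\prod_{i\in S}\frac{v_1(tb_i^2)}3\prod_{i\notin S}v_0(tb_i^2).
\]
By \eqref{eq:vn}, the first product is at most $(tn^{-2\alpha-1})^p$. The second is at most $Ct^{-p}$, as one sees by keeping only the factors $i\le2p$. The double integral is thus at most $CM^{-2\alpha-1}\epsilon^2$ for every $t$, and the same bound holds for $k$. The reproducing property gives
\[
|\langle m_N,F\rangle_{\mu_0}|\le C\|m_N\|_kM^{-\alpha-1/2}\epsilon\le N^{-\varepsilon'(\alpha+1/2)+o(1)}\epsilon^2.
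\]
Lemma \ref{lem:test} with $\Delta=F$ and $F'=m_N$ now yields
\[
c\epsilon^2\le C\epsilon\,\dhh(\mu^y,\mu^{y,N}_{\rm mean})+M^{-\alpha}N^{o(1)}\epsilon^2.
\]
The distance is therefore at least $c\epsilon\asymp N^{-(\theta+\varepsilon')(\alpha+1/2p)}$. Take $\varepsilon'$ small and $p$ large.
\end{proof}

For smooth kernels a single forward map, depending on one coordinate, defeats every algebraic rate. We use the Remez inequality \cite[section 5.1]{be}: if $R$ is a polynomial of degree at most $n$ and $S$ is a measurable subset of an interval $I$, then $\sup_I|R|\le(4|I|/|S|)^n\sup_S|R|$.

\begin{theorem}\label{thm:smooth}
Let $\G(u)=B/(2+\rho-u_1)$, which belongs to $\A$. For a smooth kernel, $\varepsilon>0$ and all large $N$,
\[
\EE_U\,\dhh(\mu^y,\mu^{y,N}_{\rm mean})\ge N^{-\varepsilon}.
\]
\end{theorem}
\begin{proof}
Work on the event of Lemma \ref{lem:eig} i), where $\sup|m_N|\le\|m_N\|_k\le CN^{\alpha+1/2}$. Smoothness of the kernel gives $\int e^{Lt}\omega(\dd t)<\infty$ for every $L\ge2$. Hence $\int t^n\omega(\dd t)\le C_Ln!L^{-n}$, and the reproducing property gives
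\[
|\partial_1^nm_N|\le\|m_N\|_k\Big((2n-1)!!\int t^n\omega(\dd t)\Big)^{1/2}\le C_LN^{\alpha+1/2}\,n!\,(2/L)^{n/2}.
\]
Write $u=(x,w)$ with $x=u_1$. For fixed $w$, let $P$ be the Taylor polynomial of $m_N(\cdot,w)$ at $0$ of degree $n-1$. On $[-1,1]$,
\begin{equation}\label{eq:taylor}
\big|(y-m_N)^2-(y-P)^2\big|\le\epsilon_n:=C_LN^{2\alpha+1}(2/L)^{n/2}.
\end{equation}

Let $d$ be the Hellinger distance, and let $f,\tilde f$ be the square roots of the true and approximate densities. We have $f\ge c_0>0$, and may assume that $4d\le c_0$. By Chebyshev's inequality, $|f-\tilde f|\le2d$ on a set of prior measure at least $1/2$. On that set $|\log f-\log\tilde f|\le4d/c_0$, which means that
\[
\big|(y-\G)^2-(y-m_N)^2-c_N\big|\le Cd
\]
for a number $c_N$ independent of $u$. By Fubini's theorem, for some $w$ this holds for all $x$ in a set $S\subseteq[-1,1]$ with $|S|\ge1$. Consider
\[
R(x)=(2+\rho-x)^2\big((y-\G(x))^2-(y-P(x))^2-c_N\big).
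\]
This is a polynomial of degree at most $2n$ with $R(2+\rho)=B^2$. By \eqref{eq:taylor}, $|R|\le C(d+\epsilon_n)$ on $S$. The Remez inequality on $[-1,3]$ gives $d+\epsilon_n\ge c\,256^{-n}$.

Take $n=\lceil\varepsilon\log N/6\rceil$, and then $L$ so large that $\epsilon_n=o(256^{-n})$. Since $\log256<6$, we obtain $d\ge2N^{-\varepsilon}$ for large $N$. The event considered has probability at least $1/2$.
\end{proof}

\subsection{The trichotomy}
Theorems \ref{thm:upper} and \ref{thm:minimax}--\ref{thm:smooth}, together with $\dhh\le1$, give the main result.

\begin{theorem}\label{thm:tri}
Fix $\alpha>0$, $J\ge1$, $\sigma>0$ and $y\ne0$, and let $\mu_0=\mu_\alpha$. Let the emulator interpolate $\G$ exactly at $N$ independent prior samples, with a fixed kernel \eqref{eq:mix}. Then
\[
\sup_{\G\in\A}\EE_U\,\dhh(\mu^y,\mu^{y,N}_{\rm mean})=N^{-r+o(1)},\qquad
r=\begin{cases}\alpha/(2\alpha+1)&\text{for a rough kernel},\\ \alpha&\text{for an intermediate kernel},\\ 0&\text{for a smooth kernel}.\end{cases}
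\]
No algorithm based on $N$ evaluations of $\G$ has an exponent larger than $\alpha$.
\end{theorem}

\begin{remark}[Estimated hyper-parameters]
Suppose the kernel is chosen from the runs, by any rule, within a family satisfying $c\omega_-\le\omega\le C\omega_+$. Let $\omega_\pm$ be both rough or both intermediate. Apply Proposition \ref{prop:approx} and Lemma \ref{lem:eig} to $\omega_-$, and Lemmas \ref{lem:psi} and \ref{lem:sampling} to $\omega_+$. By (N1) their conclusions hold for the whole family simultaneously, with other constants, so the exponent is unchanged. This covers Mat\'ern kernels with $(\nu,\lambda)$ estimated in a compact subset of $(0,\infty)^2$.
\end{remark}

\begin{remark}[Emulating the log-likelihood]
The potential $\Phi=\sum_j(y_j-\G_j)^2/2\sigma^2$ satisfies Assumption \ref{ass:hol} with a larger $B$, depending on $y$ and $\sigma$. If its emulator is replaced by its positive part, the first bound of Lemma \ref{lem:hell} holds with $e_N^2/2Z$ on the right, because $v\mapsto e^{-\max(v,0)/2}$ is $\frac12$-Lipschitz. The upper bounds for fixed $y$ therefore carry over.
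\end{remark}

\section{Example}\label{sec:ex}
Consider the recovery of a log-permeability $u$ on $\Omega=(0,1)^d$ from the data $\G(u)=\mathcal Op$, where
\[
-\nabla\cdot(e^u\nabla p)=f\ \text{ in }\Omega,\qquad p=0\ \text{ on }\partial\Omega.
\]
Here $f\in H^{-1}(\Omega)$, and $\mathcal O:H^1_0(\Omega)\to\R^J$ is bounded and linear. Take $H=L^2(\Omega)$, so that the kernel sees only the $L^2$ distance between two fields.

Fix $\varsigma>0$. Let $(e_i)$ be an orthonormal basis of piecewise polynomial multiwavelets \cite{alpert} with at least $\varsigma$ vanishing moments, numbered level by level. Each $e_i$ is supported in a dyadic cube of volume comparable to $1/i$, and $\|e_i\|_\infty\le Ci^{1/2}$. The supports within a level have bounded overlap. Consequently
\[
\Big\|\sum_iz_ie_i\Big\|_{L^\infty}\le C\|z\|_E,\qquad|\langle u,e_i\rangle|\le C\|u\|_{C^\varsigma}\,i^{-\varsigma/d-1/2}.
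\]
A ball in the H\"older space $C^\varsigma$ thus lies in a multiple of $Q$, with $\alpha=\varsigma/d$. By the Lax--Milgram lemma, $u\mapsto p$ is holomorphic and bounded on bounded open sets of complex fields with $\|\operatorname{Im}u\|_{L^\infty}<1$ \cite{cd16}. Assumption \ref{ass:hol} therefore holds for small $\rho$, with $B$ depending on $\mathcal O$ only through its norm.

For every prior supported in such a ball, Theorem \ref{thm:general} gives the Hellinger rate $N^{-\varsigma/d+\varepsilon}$ with the kernel \eqref{eq:kstar}, and the rate $N^{-\varsigma/(2\varsigma+d)+\varepsilon}$ with a Mat\'ern kernel. For the uniform multiwavelet prior, Theorem \ref{thm:upper} gives the same rates for plain interpolation. When $d=2$ and $\varsigma=3$, the two exponents are $3/2$ and $3/8$. Theorems \ref{thm:minimax}--\ref{thm:smooth} concern the class $\A$, and give no lower bound for this particular equation.

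\section{Conclusions and further work}\label{sec:conc}
Isotropic Gaussian process emulators can approximate posterior distributions on function space at the best possible algebraic exponent, but the kernel has to be chosen with care. Mat\'ern kernels converge at a dimension-independent rate, whose exponent is below $1/2$ and does not depend on $\nu$. The Gaussian kernel with fixed correlation length has no algebraic rate. A fixed kernel between the two is optimal, and emulating the outputs independently loses nothing in the worst-case exponent.

We have not determined the exponent on the thresholds $V(t)\asymp t^\theta$ and $V(t)\asymp t$, or for mixing measures that oscillate between the classes. The second threshold contains the rational quadratic kernel. Theorems \ref{thm:rough} and \ref{thm:smooth} concern the mean-based approximation, and they do not cover correlation lengths that shrink with $N$.

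The results are asymptotic. We have made no attempt to optimise the factors $N^{o(1)}$, and report no numerical experiments, so the sample size at which the three classes separate remains to be found. It is also open whether the trichotomy persists for unbounded priors, in particular Gaussian ones.

\begin{thebibliography}{99}
\small
\bibitem{adm} {\sc B.~Adcock, N.~Dexter, and S.~Moraga}, {\em Optimal approximation of infinite-dimensional holomorphic functions}, Calcolo, 61 (2024).
\bibitem{alt} {\sc E.~J. Addy, J.~Latz, and A.~L. Teckentrup}, {\em Lengthscale-informed sparse grids for kernel methods in high dimensions}, arXiv:2506.07797 (2025).
\bibitem{at26} {\sc E.~J. Addy and A.~L. Teckentrup}, {\em Asymptotic and pre-asymptotic convergence of sparse grids for anisotropic kernel interpolation}, arXiv:2604.10872 (2026).
\bibitem{ahrs} {\sc G.~S. Alberti, M.~Holzleitner, L.~Rosasco, and M.~Santacesaria}, {\em Kernel-based learning of analytic operators and parametric PDEs}, arXiv:2611.09612 (2026).
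\bibitem{alpert} {\sc B.~K. Alpert}, {\em A class of bases in $L^2$ for the sparse representation of integral operators}, SIAM J. Math. Anal., 24 (1993).
\bibitem{aronszajn} {\sc N.~Aronszajn}, {\em Theory of reproducing kernels}, Trans. Amer. Math. Soc., 68 (1950).
\bibitem{bach} {\sc F.~Bach}, {\em On the equivalence between kernel quadrature rules and random feature expansions}, J. Mach. Learn. Res., 18 (2017).
\bibitem{bdho} {\sc P.~Batlle, M.~Darcy, B.~Hosseini, and H.~Owhadi}, {\em Kernel methods are competitive for operator learning}, J. Comput. Phys., 496 (2024).
\bibitem{be} {\sc P.~Borwein and T.~Erd\'elyi}, {\em Polynomials and Polynomial Inequalities}, Springer, 1995.
\bibitem{cd16} {\sc A.~Cohen and R.~DeVore}, {\em Kolmogorov widths under holomorphic mappings}, IMA J. Numer. Anal., 36 (2016).
\bibitem{cds} {\sc A.~Cohen, R.~DeVore, and C.~Schwab}, {\em Analytic regularity and polynomial approximation of parametric and stochastic elliptic PDE's}, Anal. Appl., 9 (2011).
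\bibitem{cm17} {\sc A.~Cohen and G.~Migliorati}, {\em Optimal weighted least-squares methods}, SMAI J. Comput. Math., 3 (2017).
\bibitem{conti} {\sc S.~Conti and A.~O'Hagan}, {\em Bayesian emulation of complex multi-output and dynamic computer models}, J. Statist. Plann. Inference, 140 (2010).
\bibitem{fhw} {\sc G.~E. Fasshauer, F.~J. Hickernell, and H.~Wo\'zniakowski}, {\em On dimension-independent rates of convergence for function approximation with Gaussian kernels}, SIAM J. Numer. Anal., 50 (2012).
\bibitem{hstz} {\sc T.~Helin, A.~M. Stuart, A.~L. Teckentrup, and K.~C. Zygalakis}, {\em Introduction to Gaussian process regression in Bayesian inverse problems, with new results on experimental design for weighted error measures}, arXiv:2302.04518 (2023).
\bibitem{hwz26} {\sc L.~D. Hoang, S.~Wang, and J.~Zech}, {\em Minimax operator learning for holomorphic maps between Hilbert spaces}, arXiv:2610.07295 (2026).
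\bibitem{hormander} {\sc L.~H\"ormander}, {\em The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{kkkns} {\sc V.~Kaarnioja, Y.~Kazashi, F.~Y. Kuo, F.~Nobile, and I.~H. Sloan}, {\em Fast approximation by periodic kernel-based lattice-point interpolation with application in uncertainty quantification}, Numer. Math., 150 (2022).
\bibitem{kahane} {\sc J.-P. Kahane}, {\em Some Random Series of Functions}, Cambridge University Press, 1985.
\bibitem{koh} {\sc M.~C. Kennedy and A.~O'Hagan}, {\em Bayesian calibration of computer models}, J. R. Stat. Soc. Ser. B, 63 (2001).
\bibitem{lz26} {\sc Y.~Li and G.~Zhang}, {\em Nearly optimal Kolmogorov widths under holomorphic mappings}, arXiv:2608.05581 (2026).
\bibitem{lr20} {\sc T.~Liang and A.~Rakhlin}, {\em Just interpolate: kernel ``ridgeless'' regression can generalize}, Ann. Statist., 48 (2020).
\bibitem{lst18} {\sc H.~C. Lie, T.~J. Sullivan, and A.~L. Teckentrup}, {\em Random forward models and log-likelihoods in Bayesian inverse problems}, SIAM/ASA J. Uncertain. Quantif., 6 (2018).
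\bibitem{minsker} {\sc S.~Minsker}, {\em On some extensions of Bernstein's inequality for self-adjoint operators}, Statist. Probab. Lett., 127 (2017).
\bibitem{rz26} {\sc N.~Reinhardt and J.~Zech}, {\em Bayesian operator learning: posterior existence and convergence of point estimates for Gaussian priors}, arXiv:2610.03666 (2026).
\bibitem{rwl} {\sc L.~Rizzi, A.~Wortsman Zurich, and B.~Loureiro}, {\em Learning between the peaks: sharp asymptotics for kernel ridge regression under power-law anisotropy}, arXiv:2608.28564 (2026).
\bibitem{sacks} {\sc J.~Sacks, W.~J. Welch, T.~J. Mitchell, and H.~P. Wynn}, {\em Design and analysis of computer experiments}, Statist. Sci., 4 (1989).
\bibitem{schoenberg} {\sc I.~J. Schoenberg}, {\em Metric spaces and completely monotone functions}, Ann. of Math., 39 (1938).
\bibitem{stuart10} {\sc A.~M. Stuart}, {\em Inverse problems: a Bayesian perspective}, Acta Numer., 19 (2010).
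\bibitem{st18} {\sc A.~M. Stuart and A.~L. Teckentrup}, {\em Posterior consistency for Gaussian process approximations of Bayesian posterior distributions}, Math. Comp., 87 (2018); arXiv:1603.02004.
\bibitem{t20} {\sc A.~L. Teckentrup}, {\em Convergence of Gaussian process regression with estimated hyper-parameters and applications in Bayesian inverse problems}, SIAM/ASA J. Uncertain. Quantif., 8 (2020).
\bibitem{tropp} {\sc J.~A. Tropp}, {\em An introduction to matrix concentration inequalities}, Found. Trends Mach. Learn., 8 (2015).
\bibitem{vv09} {\sc A.~W. van der Vaart and J.~H. van Zanten}, {\em Adaptive Bayesian estimation using a Gaussian random field with inverse Gamma bandwidth}, Ann. Statist., 37 (2009).
\bibitem{vershynin} {\sc R.~Vershynin}, {\em Introduction to the non-asymptotic analysis of random matrices}, in Compressed Sensing, Cambridge University Press, 2012.
\bibitem{wendland} {\sc H.~Wendland}, {\em Scattered Data Approximation}, Cambridge University Press, 2004.
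\end{thebibliography}
\end{document}
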